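\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{bbm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\avg}{\operatorname{avg}}
\newcommand{\mmse}{\mathrm{mmse}}
\newcommand{\one}{\mathbf 1}
\newcommand{\ind}{\mathbbm 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\opnorm}[1]{\|#1\|_{\mathrm{op}}}
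\newcommand{\fnorm}[1]{\|#1\|_{\mathrm F}}
\newcommand{\br}[1]{[\![#1]\!]}
\newcommand{\rst}{r_{\mathrm{st}}}
\newcommand{\deff}{d_{\mathrm{eff}}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}

\title{Optimal recovery of latent inner products from an anisotropic Gaussian random geometric graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $x_1,\dots,x_n$ be i.i.d.\ $N(0,\Sigma)$ vectors, and join two of them when their normalized inner product is at least a constant $t$. We study how accurately the inner products can be estimated from this graph. If $\lambda_1\ge\lambda_2\ge\cdots$ are the eigenvalues of $\Sigma$, the answer is governed by
\[
\eps_n^2=\min_{k\ge0}\Big\{\frac{k^2}{n^2}+\frac{\sum_{s>k}\lambda_s^2}{\sum_s\lambda_s^2}\Big\}.
\]
For $t\ne0$ and an arbitrary sequence of covariance matrices, consistent recovery is possible if and only if $\eps_n\to0$, and it is then possible in polynomial time. This answers a question of Mao and Muthukumar (2026). If the stable rank of $\Sigma$ is at least $C\log n$, the minimum mean squared error has order $\eps_n^2$, up to an additive $O(1/n)$. For $\Sigma=I_d$ with $C\log n\le d\le n$, its exact order is $d^2/n^2+1/n$ when $t\neq0$ and $d^2/n^2+1/d$ when $t=0$. The best previous bound was $d\log n/n+1/d$. The optimal rate is proved by showing that the distance between posterior samples contracts when the number of vertices doubles. The estimator attaining it is not known to be efficient.
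\end{abstract}

\tableofcontents

\section{Introduction}

In a random geometric graph, each edge records one bit about the relative position of two hidden points. We consider the model with latent vectors $x_1,\dots,x_n\sim N(0,\Sigma)$ in $\R^d$ and adjacency matrix $A_{ij}=\ind\{Z_{ij}\ge t\}$, where $Z_{ij}=\ip{x_i}{x_j}/\sqrt{\tr(\Sigma^2)}$. The threshold $t$ is bounded, so the graph is dense. The task is to estimate $(Z_{ij})_{i\ne j}$ from $A$.

The problem of detecting latent geometry has been studied for spherical points~\cite{BDER16,DMSWX26} and for anisotropic Gaussian points~\cite{EM20,BBH24}. For recovery in high dimension, the known guarantees come from spectral methods~\cite{LS23,MWX26,FZ26,MM26}. The closest work is that of Mao and Muthukumar~\cite{MM26}. They show that a rank-$d$ approximation of the doubly centered adjacency matrix has mean squared error
\begin{equation}\label{eq:old}
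O\Big(\frac{d\log n}{n}+\frac{d}{\rst^2}\Big),\qquad \rst:=\frac{\tr(\Sigma^2)}{\opnorm{\Sigma}^2},
\end{equation}
provided that this quantity is small. For $\Sigma=I_d$, Fernandez and Zhu~\cite{FZ26} obtain the same rate and also treat sparse graphs, improving on Li and Schramm~\cite{LS23}. On the negative side, Mao and Zhang~\cite{MZ24} prove that isotropic recovery fails when $d\gtrsim n$.

These papers leave two questions. The first, asked in~\cite{MM26}, is the exact condition for recovery along a given sequence $\Sigma=\Sigma_n$. The second is the optimal rate, which is asked in~\cite{MZ24} for isotropic points and in~\cite{MM26} for spiked and power-law spectra.

\paragraph{Beyond spectral estimators.}
A spectral method regards the nonlinear part of $\ind\{Z_{ij}\ge t\}$ as noise of constant variance. The graph itself, however, is noiseless. An estimate with error $\delta$ mispredicts only about a $\delta$ fraction of the edges, so the residual has variance about $\delta$. Heuristically, refitting $k$ coordinates per vertex should then give error $\sqrt{\delta k/n}$. The fixed point is $\delta=k/n$, which suggests a squared error of $k^2/n^2$ in place of $k/n$. This fast rate is familiar from one-bit compressed sensing~\cite{JLBB13,FJPY20,MaMa22}, where the measurement vectors are known. Here they are the other latent points, and they too must be estimated.

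\paragraph{Main contributions.}
Let $\eps_n$ be as in the abstract, and fix $t\ne0$. Theorem~\ref{thm:threshold} shows that recovery is possible exactly when $\eps_n\to0$. It makes no assumption on the dimension or the stable rank, and it uses a polynomial-time estimator with no tuning parameter. Theorem~\ref{thm:rate} shows that the minimum mean squared error satisfies
\[
c\,\eps_n^2\le\mmse\le C\big(\eps_n^2+n^{-1}+e^{-c\rst}\big).
\]
There is no logarithmic loss, and neither additional term can be deleted. For all bounded $t$, including $t=0$, we also prove $\mmse\lesssim\eps_n^2+1/\rst$. Since $\eps_n\le d/n$ and $\rst\le d$, this improves each term of~\eqref{eq:old}.

Several cases remain open. We attain the optimal \emph{rate} only with an inefficient estimator. We do not determine the rate for every spectrum with $\eps_n^2\ll n^{-1}+e^{-c\rst}$. At $t=0$, the exact condition is proved only when $\rst\to\infty$. Sparse graphs are not treated.

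\paragraph{Related techniques.}
Counting common neighbors is a standard way to reconstruct geometric graphs~\cite{DDHM21,HJM24}. Inverting a bivariate Gaussian orthant probability is Pearson's tetrachoric correlation~\cite{Pea00}; see~\cite{DMR22} for one-bit covariance estimation. Our upper bound uses a fresh sample in each round, as in analyses of alternating minimization~\cite{JNS13}. It also uses localization to a band around a hyperplane~\cite{ABL17} and a local form of approximate invertibility~\cite{FJPY20,MaMa22}. Posterior replicas are a standard Bayesian device, applied to geometric graphs in~\cite{DMSWX26}, and the Hermite expansion of the threshold is also the starting point of~\cite{MM26}. Our main lower bound follows the rate-distortion approach of~\cite{MZ24}, applied to one vertex with side information. The other lower bounds are of van Trees type~\cite{GL95}.

\paragraph{Organization.}
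Section~\ref{sec:setting} fixes the model, and Section~\ref{sec:results} states the results and sketches the main argument. Section~\ref{sec:examples} evaluates the rate in examples. Section~\ref{sec:proofs} proves the theorems, using lemmas established in Section~\ref{sec:lemmas}.

\paragraph{Notation.}
We fix $T\ge1$ and always assume $|t|\le T$. The constants $c,C>0$, and those implicit in $\lesssim$ and $\asymp$, depend only on $T$ unless a subscript says otherwise. We write $|\cdot|$ for a Euclidean or Hilbert norm. For a finite family $v=(v_j)$ of scalars or vectors, let $\bar v=\avg_jv_j$ be its average, and put
\[
\norm v:=\big(\avg_j|v_j|^2\big)^{1/2}.
\]
A matrix is identified with the family of its rows. Its operator, Frobenius and nuclear norms are $\opnorm\cdot$, $\fnorm\cdot$ and $\norm\cdot_*$, and $\circ$ is the entrywise product. The subscripts $\le k$ and $>k$ select the first $k$ coordinates and the remaining ones; vectors in $\R^k$ are padded with zeros when needed. Finally, $\varphi$ and $\Phi$ are the standard Gaussian density and distribution function, and $\bar\Phi=1-\Phi$.

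\section{Setting and preliminaries}\label{sec:setting}

\subsection{The model}

After a rotation and a rescaling, we may assume that $\Sigma=\Lambda=\diag(\lambda_1,\dots,\lambda_d)$ with $\lambda_1\ge\dots\ge\lambda_d>0$ and $\sum_s\lambda_s^2=1$. Write $x_i=\Lambda^{1/2}w_i$ with $w_i\sim N(0,I_d)$, and set
\[
y_i:=\Lambda w_i,\qquad r_i:=|y_i|,\qquad u_i:=y_i/r_i.
\]
Then $Z_{ij}=\ip{y_i}{w_j}$, and $A_{ij}=\ind\{Z_{ij}\ge t\}$ for $i\ne j$. Define
\[
\tau_{>k}:=\sum_{s>k}\lambda_s^2,\qquad
\eps_n^2:=\min_{k\ge0}\Big\{\frac{k^2}{n^2}+\tau_{>k}\Big\},\qquad
\rst=\frac1{\lambda_1^2},\qquad \deff:=\frac1{\sum_s\lambda_s^4}.
\]
We have $\rst\le\deff\le\min\{d,\rst^2\}$. The Cauchy--Schwarz inequality gives $\tau_{>k}\ge1-\sqrt{k/\deff}$, so
\begin{equation}\label{eq:eps-range}
\min\{1,\deff/n\}\lesssim\eps_n\le\min\{1,d/n\}.
\end{equation}

\subsection{The goal}

\begin{definition}
The risk of an estimator $\hat S=\hat S(A)$ is $\E\avg_{i\ne j}(\hat S_{ij}-Z_{ij})^2$. A sequence of estimators achieves \emph{strong recovery} if its risk tends to zero. The smallest possible risk is
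\[
\mmse:=\E\big(Z_{12}-\E[Z_{12}\mid A]\big)^2.
\]
\end{definition}

The loss in~\cite{MM26} also includes the diagonal. Since $\Var(Z_{ii})=2$, including it changes the smallest risk by $O(1/n)$.

\section{Main results}\label{sec:results}

\subsection{A common-neighbor estimator}

Given $w_i$ and $w_j$, a third vertex is adjacent to $i$ with probability $p_i=\bar\Phi(t/r_i)$. It is adjacent to both $i$ and $j$ with probability $p_{ij}=\Psi(p_i,p_j,R_{ij})$, where $R_{ij}:=\ip{u_i}{u_j}$ and
\[
\Psi(a,b,\rho):=\Pp\{g\ge\bar\Phi^{-1}(a),\ g'\ge\bar\Phi^{-1}(b)\}
\]
for standard Gaussians $g,g'$ with correlation $\rho$. Degrees and common neighbors therefore reveal the matrix $(\ip{y_i}{y_j})$. This matrix plays the role of $Z^2/n$, so we finish by taking a square root.

Let $\hat p_i$ be the degree of $i$ divided by $n-1$, and let $\hat p_{ij}$ be the number of common neighbors of $i$ and $j$ divided by $n-2$.
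\begin{enumerate}
\item For $i\ne j$, choose $\hat\rho_{ij}=\hat\rho_{ji}\in[-1,1]$ to minimize $|\Psi(\hat p_i,\hat p_j,\rho)-\hat p_{ij}|$. Put $\hat\rho_{ii}=1$.
\item Let $\hat R$ be the Frobenius projection of $\hat\rho$ onto the positive semidefinite matrices with unit diagonal.
\item Let $\hat q_i=\min\{1/|\bar\Phi^{-1}(\hat p_i)|,\log n\}$ and $\hat r=\hat q/\norm{\hat q}$, with $\hat r=\one$ if $\hat q=0$.
\item Output
\begin{equation}\label{eq:estimator}
\hat S:=\big(n\diag(\hat r)\,\hat R\,\diag(\hat r)\big)^{1/2}.
\end{equation}
\end{enumerate}
Step 2 is a semidefinite program, and a feasible point within Frobenius distance one of its solution is enough for the proof. The estimator uses none of $\Sigma$, $d$ and $t$.

\subsection{Recovery guarantees}

\begin{theorem}[Exact condition]\label{thm:threshold}
Consider any sequence $(\Sigma_n,t_n)$ with $1/T\le|t_n|\le T$. Strong recovery is possible if and only if $\eps_n\to0$, and in that case the estimator~\eqref{eq:estimator} achieves it. If instead $|t_n|\le T$ and $\rst\to\infty$, the same statement holds with $\hat r$ replaced by $\one$.
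\end{theorem}

\begin{theorem}[Optimal rate]\label{thm:rate}
The following hold for every $n\ge2$, every $\Sigma$ and every $|t|\le T$.
\begin{enumerate}
\item[(a)] If $|t|\ge1/T$, then $c\,\eps_n^2\le\mmse\le C(\eps_n^2+n^{-1}+e^{-c\rst})$.
\item[(b)] We have $\mmse\le C(\eps_n^2+\deff^{-1})$. If $\rst\ge3$, then also $\mmse\ge c\,\eps_n^2$.
\item[(c)] If $d\le n$, then $\mmse\ge c\,\deff/(nd)$. If $t=0$, then $\mmse\ge c/d$.
\end{enumerate}
\end{theorem}

Together with~\eqref{eq:eps-range}, this gives the exact order when $\rst\asymp d$, the case in which~\eqref{eq:old} reads $d\log n/n+1/d$.

\begin{corollary}
Suppose that $d\le n$ and $\rst\ge d/T$. Then
\[
\mmse\asymp
\begin{cases}
d^2/n^2+1/n,&\text{if }|t|\ge1/T\text{ and }d\ge C\log n,\\
d^2/n^2+1/d,&\text{if }t=0.
\end{cases}
\]
\end{corollary}

The upper bounds do not require $\Sigma$ or $t$ to be known. For a large absolute constant $C_0$, define the following classes, in which $d$ is arbitrary:
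\begin{align*}
\Theta_1(k,n)&:=\{(\Lambda,t):\ \tau_{>k}\le k^2/n^2,\quad 1/T\le|t|\le T,\quad \rst\ge C_0\log(n/k)\},\\
\Theta_2(k,n)&:=\{(\Lambda,t):\ \tau_{>k}\le k^2/n^2,\quad |t|\le T,\quad \deff\ge n^2/k^2\}.
\end{align*}
Below, $\Theta$ denotes either one of $\Theta_1$ and $\Theta_2$. Note that $\Theta(k,n)\subseteq\Theta(k,m)$ for $m\le n$.

\begin{theorem}[Uniform upper bound]\label{thm:uniform}
For every integer $k\ge\sqrt n$, there is a single estimator whose risk is at most $Ck^2/n^2$ for all $(\Lambda,t)\in\Theta(k,n)$.
\end{theorem}

\begin{remark}
Theorem~\ref{thm:rate}(a) is false without a term depending on $\rst$. On the event $\mathcal E=\{|Z_{1j}|<|t|\text{ for all }j\ne1\}$, replacing $w_1$ by $-w_1$ does not change $A$. Hence $\mmse\ge\E[Z_{12}^2\ind_{\mathcal E}]$. If $r_1\le|t|/\sqrt{8\log n}$, then $\mathcal E$ has conditional probability $1-o(1)$. For $\Sigma=I_d$ with $d$ fixed, this gives $\mmse\gtrsim_d(\log n)^{-d/2-1}$.
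\end{remark}

\subsection{Proof sketch}

The main work is the proof of Theorem~\ref{thm:uniform}. We reveal the vertices in blocks of doubling size. Suppose that, on a block of $m$ vertices, a posterior sample is within distance $\delta$ of the truth, where $\delta\gg k/m$. Its first $k$ coordinates span a subspace of $\R^m$ that is independent of the next block. For a vertex of the next block, we compare its true edges with those predicted by projecting its inner products onto this subspace.

\paragraph{Linearization.}
The difference of the two sign vectors is a linear term plus a remainder. The remainder is not small in norm, but its projection onto the span of \emph{any} of the posterior samples is $o(\delta)$. The reason is that each sample is marginally Gaussian, so its span is almost orthogonal to Hermite terms of degree two and higher (Lemmas~\ref{lem:typical} and~\ref{lem:linear}).

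\paragraph{Two uses of the linearization.}
We draw a second posterior sample after seeing the new block. Projecting onto the span of the first sample shows that the truth and the second sample make almost the same predictions. Projecting onto the span of the second shows that they agree on the new block up to $o(\delta)$. The second span depends on the new vertices. We handle this dependence with a uniform bound on \emph{first} moments, which avoids the logarithm of matrix concentration. The common-neighbor estimator supplies the initial accuracy needed to linearize.

\section{Examples}\label{sec:examples}

We evaluate the results for the three families simulated in~\cite{MM26}, with $t\ne0$ fixed. Eigenvalues are given before normalization.

\paragraph{Isotropic and linear covariance.}
For eigenvalues $1$ or $(d+1-s)/d$, we have $\rst\asymp d$. Hence $\mmse\asymp d^2/n^2+1/n$ for $C\log n\le d\le n$. When $n\asymp d^{3/2}$ the optimal rate is $d^{-1}$, and when $n\asymp d^2$ it is $d^{-2}$. Up to logarithms,~\eqref{eq:old} gives $d^{-1/2}$ and $d^{-1}$.

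\paragraph{Spiked covariance.}
Suppose that $K\le d/2$ eigenvalues equal $L\ge1$, the others equal $1$, and $d\le n$. Treating $k<K/2$, $K/2\le k<3d/4$ and $k\ge3d/4$ separately gives
\[
\eps_n^2\asymp\min\Big\{\frac{d^2}{n^2},\ \frac{K^2}{n^2}+\frac{d}{KL^2+d}\Big\}.
\]
All six spiked models in~\cite{MM26} have $KL^2\lesssim d^2$, $\rst\gg\log n$ and $d^{3/2}\lesssim n\lesssim d^2$. Their optimal rate is therefore $d^2/n^2$.

\paragraph{Power-law covariance.}
Let the eigenvalues be $s^{-\alpha}$ for $s\le d$. The bound~\eqref{eq:old} gives consistency only for $\alpha<1/4$. For every $\alpha<1/2$, strong recovery is possible exactly when $d=o(n)$, and $\mmse\asymp_\alpha d^2/n^2$ for $\sqrt n\le d\le n$. For $\alpha=1/2$, it is possible exactly when $\limsup\log d/\log n\le1$. For $\alpha>1/2$, it is possible in every dimension.

\section{Proofs of the main results}\label{sec:proofs}

The standard facts (F1)--(F7) used below are stated in Section~\ref{sec:facts}.

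\subsection{Consistency of the common-neighbor estimator}

\begin{proposition}\label{prop:corr}
(a) If $\eps_n\to0$, then $\E\norm{\hat R-R}_*/n\to0$.

(b) Suppose that $k\ge\sqrt n$ and $k/n\to0$. For each fixed $\eta>0$, we have $\Pp\{\norm{\hat R-R}_*>\eta n\}\lesssim_\eta k^2/n^2$, uniformly over $\Theta(k,n)$.
\end{proposition}

\begin{proof}
Fix $\eta\in(0,1)$, and let $K\ge1$ be the least integer with $\tau_{>K}\le\eta$. Then $K=o(n)$ in case (a), and eventually $K\le k$ in case (b).

\emph{From the Frobenius norm to the nuclear norm.}
Put $H=\hat R-R$. Then $\tr H=0$ and $\fnorm H\le\fnorm{\hat\rho-R}$. Let $\Pi$ project onto the span of the first $K$ columns of the matrix with rows $u_i$. The matrix $H-\Pi^\perp H\Pi^\perp$ has rank at most $2K$ and Frobenius norm at most $\fnorm H$. Positivity of $\hat R$ and $R$ gives
$\norm{\Pi^\perp H\Pi^\perp}_*\le\tr(\Pi^\perp(\hat R+R))=2\tr(\Pi^\perp R)-\tr(\Pi H)$.
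Hence
\begin{equation}\label{eq:nuclear}
\norm H_*/n\le3\sqrt K\,\fnorm{\hat\rho-R}/n+2\avg_i|u_{i,>K}|^2.
\end{equation}
Since $\E e^{-r_i^2/(2\beta^2)}=\prod_s(1+\lambda_s^2/\beta^2)^{-1/2}\le\beta$, we have $\Pp\{r_i\le\beta\}\le2\beta$. Taking $\beta=\eta^{1/3}$ shows that the last average in~\eqref{eq:nuclear} has mean at most $3\eta^{1/3}$. Its variance is at most $1/n$.

\emph{Entrywise error.}
Let $e_{ij}=|\hat p_i-p_i|+|\hat p_j-p_j|+|\hat p_{ij}-p_{ij}|$, so that $\E e_{ij}^4\lesssim n^{-2}$. The function $\Psi$ is $1$-Lipschitz in each of its first two arguments, so $|\Psi(p_i,p_j,\hat\rho_{ij})-p_{ij}|\le2e_{ij}$. Let $\Gamma(\rho)$ be the $2\times2$ covariance matrix with variances $r_i^2,r_j^2$ and correlation $\rho$. The derivative $\partial_\rho\Psi(p_i,p_j,\rho)$ is the standard bivariate Gaussian density at $(t/r_i,t/r_j)$, so
\[
\partial_\rho\Psi(p_i,p_j,\rho)\ge(2\pi)^{-1}\exp\{-t^2/\lambda_{\min}(\Gamma(\rho))\}.
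\]
On the first half of the interval from $R_{ij}$ to $\hat\rho_{ij}$, we have $\Gamma(\rho)\succeq\Gamma(R_{ij})/2$. Also, $\lambda_{\min}(\Gamma(\rho))\ge\beta^3/4$ if $r_i,r_j\ge\beta$ and $|\rho|\le1-\beta/4$. These observations give, respectively,
\begin{align}
|\hat\rho_{ij}-R_{ij}|&\le C_\eta e_{ij}&&\text{if }\lambda_{\min}(\Gamma(R_{ij}))\ge\eta/2,\label{eq:entry1}\\
|\hat\rho_{ij}-R_{ij}|&\le\beta+C_\beta e_{ij}&&\text{if }r_i,r_j\ge\beta.\label{eq:entry2}
\end{align}
The matrix $\Gamma(R_{ij})$ is the Gram matrix of $y_i,y_j$. It dominates the Gram matrix of their coordinates $s\ge K$, for which $\lambda_s^2\le1/K$ and $\sum_{s\ge K}\lambda_s^2>\eta$. Apply (F2) to these coordinates, and separately to all coordinates. The condition in~\eqref{eq:entry1} then fails with probability at most $C\min\{e^{-c\eta K},e^{-c\rst}\}$. If $\pi_0$ is the fraction of pairs for which it fails, then
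\begin{equation}\label{eq:frob}
K\fnorm{\hat\rho-R}^2/n^2\le C_\eta K\avg_{i\ne j}e_{ij}^2+4K\pi_0.
\end{equation}

\emph{Conclusion.}
For (a), pass to a subsequence on which $K\to\infty$ or $K$ is bounded. The left side of~\eqref{eq:frob} tends to zero in mean, by~\eqref{eq:frob} in the first case and by~\eqref{eq:entry2} with $\beta$ arbitrarily small in the second. Now use~\eqref{eq:nuclear} and let $\eta\to0$.

For (b), the first term on the right of~\eqref{eq:frob} has second moment $O_\eta(k^2/n^2)$. The second has mean $O_\eta(e^{-c\rst/2})=O_\eta(k^2/n^2)$, because $\rst\ge C_0\log(n/k)$ eventually in both classes. Also $1/n\le k^2/n^2$. By the Markov and Chebyshev inequalities, $\norm H_*/n\lesssim\eta^{1/3}$ except with probability $O_\eta(k^2/n^2)$. Renaming $\eta$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
Necessity follows from Proposition~\ref{prop:lower} below. Suppose that $\eps_n\to0$. All limits in this proof are in probability.

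We first show that $\norm{\hat r-r}\to0$. If $\rst\to\infty$ and $\hat r=\one$, this follows from $\Var(r_i^2)=2/\deff$. Otherwise, consider $p\mapsto\min\{1/|\bar\Phi^{-1}(p)|,\log n\}$. This function is $C\log^2n$-Lipschitz on $[1/4,3/4]$, and elsewhere on $[0,1]$ it equals a fixed uniformly continuous function. We have $|\hat p_i-p_i|\le n^{-1/3}$ except with probability $2e^{-cn^{1/3}}$, and $\E r_i^4\le3$. Hence $\E(\hat q_i-r_i/|t|)^2\to0$. Since $\norm r\to1$, the claim follows.

By Proposition~\ref{prop:corr}(a) and (F5), $\norm{\hat R^{1/2}-R^{1/2}}\to0$. Both square roots have rows of unit length, and $\E r_i^4\le3$. The Cauchy--Schwarz inequality therefore gives $\norm{\diag(\hat r)\hat R^{1/2}-\diag(r)R^{1/2}}\to0$. If $Y$ has rows $y_i$, then (F5) yields $\fnorm{\hat S-(nYY^\top)^{1/2}}/n\to0$.

Choose $k=o(n)$ with $\tau_{>k}\to0$. Let $G$ have rows $w_{i,\le k}$, and put $M=Y_{\le k}(G^\top G/n)^{1/2}$. Then $\norm{M-Y}\to0$ by (F1). The matrix $Y_{\le k}G^\top$ is positive semidefinite with square $nMM^\top$. Thus (F5) gives $\fnorm{\hat S-Y_{\le k}G^\top}/n\to0$. Each off-diagonal entry of $Z-Y_{\le k}G^\top$ has second moment $\tau_{>k}$, so the loss tends to zero in probability. It is uniformly integrable because $\fnorm{\hat S}=n$ and $\E Z_{12}^4\le9$.
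\end{proof}

\subsection{Contraction of posterior samples}\label{sec:contraction}

Fix $k$, and draw $(\Lambda,t)$ from a finitely supported prior. Add zero eigenvalues so that all the matrices $\Lambda$ have a common dimension $d\ge k$, and let $\Lambda_k$ be the leading $k\times k$ block. Take disjoint vertex sets $I_0,I_1,\dots$ with $|I_\ell|=2^\ell$.

A \emph{replica at level $\ell$} is a sample of $(\Lambda,t,(w_i)_{i\in I_0\cup\dots\cup I_\ell})$ from its posterior given the graph on $I_0\cup\dots\cup I_\ell$, drawn with fresh randomness. It has the same law as the truth and generates the same graph on these vertices. Quantities computed from a replica carry primes.

Let $G_\ell$ be the matrix with rows $g_j:=w_{j,\le k}$, $j\in I_\ell$, and let $S_\ell:=(2^{-\ell}G_\ell^\top G_\ell)^{1/2}$. For $\ell\ge1$ and a replica at level $\ell$, define
\[
M_\ell:=G_\ell\Lambda_kS_{\ell-1},\qquad
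\delta_\ell^2:=\E\min_{O\in O(k)}\norm{M_\ell-M'_\ell O}^2.
\]
Since $\E\norm{M_\ell}^2\le1$, we have $\delta_\ell\le2$.

\begin{proposition}\label{prop:contract}
Let $\ell\ge1$, $m=2^\ell$, $k\ge\sqrt m$ and $\eps=k/m$, and let the prior be supported on $\Theta(k,m)$. Let $Z''$ come from a replica at level $\ell+1$. Then, for $i\in I_{\ell+1}$ and $j\in I_\ell$,
\[
\delta_{\ell+1}\le\tfrac14\delta_\ell+C\eps,\qquad
\E(Z_{ij}-Z''_{ij})^2\le C(\delta_\ell+\eps)^2.
\]
\end{proposition}

\begin{proof}
We first reduce to an asymptotic statement. Consider any sequence of instances and of numbers $\delta$ such that
\begin{equation}\label{eq:regime}
\eps\to0,\qquad\delta\ge\delta_\ell,\qquad\eps=o(\delta).
\end{equation}
We will prove that
\begin{equation}\label{eq:goal}
\delta_{\ell+1}=o(\delta),\qquad\E(Z_{ij}-Z''_{ij})^2=O(\delta^2).
\end{equation}
This suffices. Suppose that one of the asserted inequalities fails with $C=N$ along a sequence $N\to\infty$. Its left side is bounded, so $\eps\to0$. Then~\eqref{eq:goal} gives a contradiction, with $\delta=\delta_\ell+N\eps$ for the first inequality and $\delta=N^{1/4}(\delta_\ell+\eps)$ for the second.

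Call an event \emph{rare} if its probability is $o(\delta^2)$. Call a random variable $X$ \emph{negligible} if $\E[X^2\ind_{\mathcal E^c}]=o(\delta^2)$ for some rare event $\mathcal E$, or equivalently if $\E\min\{X^2,1\}=o(\delta^2)$. Call $X$ \emph{moderate} if $\E[X^2\ind_{\mathcal E^c}]=O(\delta^2)$ for some rare $\mathcal E$. A negligible variable is $o(1)$ outside a rare event. The geometric mean of a negligible variable and a moderate one is negligible. We discard finitely many rare events without further comment, and every $o(1)$ is deterministic. Note that $1/m\le\eps^2$.

\paragraph{Three copies.}
Draw a replica ($'$) at level $\ell$ and a replica ($''$) at level $\ell+1$, conditionally independently given the truth. The joint law is unchanged when the truth and the second replica are exchanged. We refer to this as \emph{symmetry}. Let $\cF$ be generated by the first replica together with $(\Lambda,t)$ and the true vectors on $I_0\cup\dots\cup I_\ell$. The vectors $w_i$, $i\in I_{\ell+1}$, are independent of $\cF$.

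From now on, $j$ ranges over $I_\ell$. Write $G=G_\ell$ and $S=S_{\ell-1}$. Let $Y$ have rows $y_j$, and let $P$ project onto the column space of $G$. For a Hilbert-valued family $v=(v_j)$, put
\[
\br v_G:=|\avg_j g_j\otimes v_j|.
\]
We may assume that the conclusions of Lemma~\ref{lem:typical} hold for all three copies. In particular, $\br v_G\asymp\norm{Pv}$ for $v\in\R^m$.

Let $O$ attain $\Delta:=\min_O\norm{M_\ell-M'_\ell O}$. Define $B$, $Y^\circ$, $\tilde Y$, $E$ and $F$ by
\[
B=S'OS^{-1},\qquad Y^\circ=G'\Lambda'_kB,\qquad
\tilde Y=P'Y=Y^\circ+G'E,\qquad F=Y-\tilde Y.
\]
These matrices are $\cF$-measurable. We have $Y_{\le k}-Y^\circ=(M_\ell-M'_\ell O)S^{-1}$ and $F=(I-P')(Y-Y^\circ)$. By Lemma~\ref{lem:typical}(a),
\begin{equation}\label{eq:align}
\opnorm{B^\top B-I}\lesssim\sqrt\eps,\qquad
\norm{Y-Y^\circ}+\fnorm E+\norm F\lesssim\Delta+\eps,
\end{equation}
except with probability $O(\eps^{10})$. As $\norm F\le\norm Y$ always, $\E\norm F^2=O(\delta^2)$.

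Furthermore,
\begin{equation}\label{eq:warm}
\Delta=o(1)\quad\text{outside a rare event}.
\end{equation}
Indeed, if $U$ has rows $u_j$, then $\norm{M_\ell-U}=o(1)$ by Lemma~\ref{lem:typical}(a), and likewise for the replica. By Proposition~\ref{prop:corr}(b), both $UU^\top$ and $U'U'^\top$ are within nuclear distance $o(m)$ of the same matrix $\hat R$, computed from the graph on $I_\ell$. Now (F5) gives~\eqref{eq:warm}.

For $w\in\R^d$, define the remainder $\psi(w)\in\R^m$ by the coordinatewise identity
\begin{equation}\label{eq:psi}
\ind\{Yw\ge t\}-\ind\{\tilde Yw\ge t'\}=\varphi(t')Fw+\psi(w).
\end{equation}
Define $\Delta''$, $F''$ and $\psi''$ in the same way, with the second replica in place of the truth.

Fix $i\in I_{\ell+1}$. The vectors $z=Yw_i$ and $z''=Y''w_i''$ have entries $Z_{ij}$ and $Z''_{ij}$. Write $P'z=G'\theta$ and $P'z''=G'\theta''$. Since $\ind\{z\ge t\}=\ind\{z''\ge t''\}$, subtracting the two versions of~\eqref{eq:psi} gives
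\begin{equation}\label{eq:key}
\chi:=\ind\{G'\theta''\ge t'\}-\ind\{G'\theta\ge t'\}
=\varphi(t')(Fw_i-F''w_i'')+\psi(w_i)-\psi''(w_i'').
\end{equation}
By Lemma~\ref{lem:linear}, the independence of $w_i$ from $\cF$, and symmetry,
\begin{equation}\label{eq:three}
\br{\psi(w_i)}_{G'},\quad\br{\psi''(w_i'')}_{G'},\quad\br{\psi''(w_i'')}_{G''}\quad\text{are negligible}.
\end{equation}

\paragraph{Projection onto the first replica.}
We show that $D:=|\theta-\theta''|$ and $\kappa:=\avg_j|\chi_j|$ are negligible. Since $G'^\top F=G'^\top F''=0$, Equations~\eqref{eq:key} and~\eqref{eq:three} show that $\br\chi_{G'}$ is negligible.

Put $\theta_0=\Lambda'_kBw_{i,\le k}$, so that $\theta-\theta_0=Ew_i$. By~\eqref{eq:align},~\eqref{eq:warm} and Gaussian moment bounds, $|Ew_i|$ and $\norm{Fw_i}$ are moderate and their squares are negligible. Given $(\Lambda,w_i)$, the entries of $z$ are i.i.d.\ $N(0,r_i^2)$. Hence $\norm{P'z}^2=\norm z^2-\norm{Fw_i}^2$ differs negligibly from $r_i^2$. The same holds for the second replica, and $r_i-r_i''$ is negligible by Lemma~\ref{lem:radial}. Outside a rare event, $r_i^2$ and $r_i''^2$ lie in $[0.8,1.2]$ by~\eqref{eq:bad}. It follows that $|\theta|,|\theta''|,|\theta_0|\in[1/2,2]$ and
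\begin{equation}\label{eq:norms}
\big||\theta|^2-|\theta''|^2\big|\le\big|\norm{P'z}^2-\norm{P'z''}^2\big|+C\sqrt\eps\,D,
\end{equation}
where the first term on the right is negligible.

We wish to apply Lemma~\ref{lem:invert} to $(G',t',\theta_0)$, but $\theta_0$ depends on $G'$ through $B$. Let $\mathcal B$ be the set of $\xi\in\R^k$ such that $|\Lambda_k'\xi|\in[1/2,2]$ and the conclusion of that lemma fails at $\Lambda_k'\xi$. Its standard Gaussian measure $\gamma(\mathcal B)$ has expectation at most $Ce^{-k}$. By~\eqref{eq:align}, the density of $N(0,BB^\top)$ with respect to $\gamma$ has second moment $\det(I-(BB^\top-I)^2)^{-1/2}\le e^{C\eps k}$. Hence
\[
\Pp\{Bw_{i,\le k}\in\mathcal B\mid\cF\}\le e^{C\eps k}\gamma(\mathcal B)^{1/2},
\]
and failure of the lemma at $\theta_0$ is rare.

Insert~\eqref{eq:norms} into the first bound of Lemma~\ref{lem:invert}, with $\eta=|Ew_i|+D+\eps$. The terms $\sqrt\eps D$ and $\sqrt{\eps D}$ can be absorbed into the left side at a cost of $C\eps$. Thus $D$ is negligible, and $\eta$ is moderate. The second bound of the lemma then shows that $\kappa$ is negligible.

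\paragraph{Projection onto the second replica.}
We first show that $\br\chi_{G''}$ is negligible. Let $J$ be the support of $\chi$. Put $b_j=|z_j''-t''|$ and $\rho_j=|(F''w_i'')_j|+|t'-t''|$. For $j\in J$, the number $t'$ lies between $\ip{g'_j}\theta$ and $\ip{g'_j}{\theta''}$, so $b_j\le\rho_j+\chi_j\ip{g_j'}{\theta''-\theta}$. Therefore
\[
\cM:=\frac1m\sum_{j\in J}b_j\le\avg_j b_j\ind\{b_j\le2\rho_j\}+2D\br\chi_{G'}.
\]
The first term has mean $O(\delta^2)$. To see this, apply Lemma~\ref{lem:scalar} to the fresh vector $w_i''$, and use~\eqref{eq:bad}, $\E\norm{F''}^2=O(\delta^2)$ and Lemma~\ref{lem:radial}. Thus $\sqrt\cM$ is moderate. Given $(\Lambda'',t'',w_i'')$, the pairs $(g_j'',z_j'')$ are i.i.d.\ Gaussian. Lemma~\ref{lem:margin} gives $\br\chi_{G''}^2\lesssim\kappa(\eps+\sqrt\cM)$, which proves the claim.

It remains to control $\br{\psi(w_i)}_{G''}$, in which $G''$ depends on $w_i$. Let $i$ range over $I_{\ell+1}$, and define
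\[
\Xi:=\sup_{v\in\R^m,\,|v|\le1}\Big|\avg_i|\ip v{\psi(w_i)}|-\E_w|\ip v{\psi(w)}|\Big|,
\]
where $\E_w$ integrates over an independent $w\sim N(0,I_d)$. By (F3), applied conditionally on $\cF$, and by Lemma~\ref{lem:scalar},
\[
\E\,\Xi^2\lesssim\E\,\E_w\norm{\psi(w)}^2\lesssim\E\big[\norm F+\norm F^2+|t-t'|\big]+\eps^{10}\lesssim\delta+\delta^2.
\]
So $\sqrt\eps\,\Xi$ is negligible. For $x\in\R^k$ we have $|x|=\sqrt{\pi/2}\,\E_\xi|\ip\xi x|$ with $\xi\sim N(0,I_k)$. Apply the definition of $\Xi$ in the direction $G''\xi/m$, and use $\fnorm{G''}/m\lesssim\sqrt\eps$. This gives
\[
\avg_i\br{\psi(w_i)}_{G''}\le\E_w\br{\psi(w)}_{G''}+C\sqrt\eps\,\Xi,
\]
which is negligible by Lemma~\ref{lem:linear}.

Set $a_i=\min\{\norm{P''(Fw_i-F''w_i'')},1\}$. By~\eqref{eq:key},~\eqref{eq:three} and the last two paragraphs, $\avg_ia_i$ is negligible. Also $a_i\le\norm{Fw_i}+\norm{F''w_i''}$, so conditional Gaussian moments give $\E(\avg_ia_i^4)^{1/2}\lesssim\E\norm F^2=O(\delta^2)$. By H\"older's inequality,
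\begin{equation}\label{eq:holder}
\E\avg_ia_i^2\le\big(\E(\avg_ia_i)^2\big)^{1/3}\big(\E(\avg_ia_i^4)^{1/2}\big)^{2/3}=o(\delta^2).
\end{equation}

\paragraph{Error assembly.}
We have $z-z''=G'(\theta-\theta'')+Fw_i-F''w_i''$. Hence $\norm{z-z''}$ is moderate, and $\norm{P''(z-z'')}$ is negligible by~\eqref{eq:holder} and exchangeability. By symmetry, so is $\norm{P(z-z'')}$. The variable $\norm z+\norm{z''}$ has a bounded fourth moment, and it is at most $4$ except with probability $O(\eps^{10})$. Rare events therefore contribute $o(\delta^2)$ to these second moments. This proves the second part of~\eqref{eq:goal}, as well as
\begin{equation}\label{eq:proj}
\E\norm{P(z-z'')}^2+\E\norm{P''(z-z'')}^2=o(\delta^2).
\end{equation}

Let $V=G(G^\top G)^{-1/2}$ and $Q=V^\top V''$, so that $\opnorm Q\le1$. Write $M=M_{\ell+1}$. The vector $z$ equals $\sqrt m\,V$ times the $i$th row of $M$, up to an error whose entries have second moment at most $\eps^2$. So~\eqref{eq:proj} shows that $\norm{MQ-M''}$ and $\norm{M-M''Q^\top}$ have $L^2$ norm $o(\delta)$. The same is then true of $\norm{M(I-QQ^\top)}$. Take a polar decomposition $Q=(QQ^\top)^{1/2}O_1$. Then
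\[
\norm{M(O_1-Q)}=\norm{M(I-(QQ^\top)^{1/2})}\le\norm{M(I-QQ^\top)}.
\]
Hence $\E\norm{MO_1-M''}^2=o(\delta^2)$, which is the first part of~\eqref{eq:goal}.
\end{proof}

\subsection{From contraction to the upper bounds}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
We may assume that $n\ge8$. Fix a finitely supported prior on $\Theta(k,n)$, and let $L$ be the largest integer with $2^{L+2}\le n$. Proposition~\ref{prop:contract} applies for $1\le\ell\le L$. Since $\delta_1\le2$, induction gives $\delta_\ell\lesssim k2^{-\ell}$. The second inequality of the proposition, at $\ell=L$, shows that the Bayes risk for $Z_{12}$ is at most $Ck^2/n^2$.

Clipping an estimator to $[-n,n]$ preserves this bound up to a constant, because $\E Z_{12}^4\le9$. There are finitely many graphs, so the clipped estimators form a compact convex set. On this set, each risk is continuous and convex. By the minimax theorem~\cite{Fan53}, the minimax risk equals the supremum of the Bayes risks over finitely supported priors. Apply a minimax estimator of $Z_{12}$ to each pair after relabeling the vertices.
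\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:rate}]
Any integer $k\ge n\eps_n$ is at least the minimizer in the definition of $\eps_n$, so $\tau_{>k}\le k^2/n^2$. For (a), apply Theorem~\ref{thm:uniform} to $\Theta_1$ with $k=\lceil n\max\{\eps_n,n^{-1/2},e^{-\rst/C_0}\}\rceil$. For (b), apply it to $\Theta_2$ with $k=\lceil n\max\{\eps_n,n^{-1/2},\deff^{-1/2}\}\rceil$. By~\eqref{eq:eps-range}, $1/n\lesssim\eps_n^2+1/\deff$.
\end{proof}

\subsection{Lower bounds}

\begin{proposition}\label{prop:lower}
If $|t|\ge1/T$ or $\rst\ge3$, then $\mmse\gtrsim\eps_n^2$.
\end{proposition}

\begin{proof}
Let $\sigma>0$ solve $\sigma^2=\sum_s\min\{\lambda_s^2,\sigma/n\}$. If $k$ counts the indices with $\lambda_s^2>\sigma/n$, then $\sigma^2=k\sigma/n+\tau_{>k}$. Hence $\sigma\ge k/n$, and so $\sigma\ge\eps_n$.

Put $v_s=\frac12\min\{\lambda_s^2,\sigma/n\}$. Write $y_1=\mu+\xi$ with independent vectors $\xi\sim N(0,\diag(v))$ and $\mu\sim N(0,\Lambda^2-\diag(v))$. Reveal $\mu$ and $w_2,\dots,w_n$. Let $\mathcal I$ be the conditional mutual information between $\xi$ and $(A_{1j})_{j\ge3}$.

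Given $w_j$, the variables $\ip\mu{w_j}$ and $\ip\xi{w_j}$ are independent Gaussians with variances $\alpha^2$ and $\beta^2$, where $\alpha^2+\beta^2=r_j^2$ and $\E\beta^2=\sigma^2/2$. The binary entropy of $\Phi(x)$ is at most $Ce^{-x^2/4}$. Integrating over $\mu$ gives
\[
H(A_{1j}\mid\mu,w_j)\lesssim\E\bigg[\frac{\beta\,e^{-t^2/(2\alpha^2+4\beta^2)}}{\sqrt{\alpha^2+2\beta^2}}\bigg]
\lesssim\sigma\big(\E\min\{r_j^{-2},t^{-2}\}\big)^{1/2}\lesssim\sigma.
\]
When $\rst\ge3$, the last step uses
$\E r_j^{-2}=\int_0^\infty\prod_s(1+2x\lambda_s^2)^{-1/2}dx\le\int_0^\infty(1+2x/\rst)^{-\rst/2}dx\le3$.
Thus $\mathcal I\lesssim n\sigma$.

Let $D_s\le v_s$ be the mean posterior variance of $\xi_s$ after $(A_{1j})_{j\ge3}$ is also revealed. The Gaussian maximum-entropy bound and the log-sum inequality give
\[
\mathcal I\ge\frac12\sum_s\log\frac{v_s}{D_s}\ge\frac n\sigma\sum_sv_s\log\frac{v_s}{D_s}\ge\frac{n\sigma}2\log\frac{\sigma^2}{2\sum_sD_s}.
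\]
Hence $\sum_sD_s\gtrsim\sigma^2$. This posterior does not depend on $w_2$, so the posterior variance $\nu^2$ of $Z_{12}$ has mean $\sum_sD_s$.

The posterior of $\xi$ is a Gaussian restricted to a polyhedron. So the posterior density of $Z_{12}$ is log-concave, and hence bounded by $1/\nu$~\cite[Lemma~5.5]{LV07}. The only unrevealed entry of $A$ is the bit $A_{12}$. An estimator with two possible values has mean squared error at least $c\nu^2$ under such a density, which completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}(c)]
Let $V=(V_1,\dots,V_n)$ be a polynomial vector field in $(w_1,\dots,w_n)$, acting on functions by differentiation. Put $\mathsf DV=\sum_i(\ip{w_i}{V_i}-\operatorname{div}_{w_i}V_i)$, so that $\E[Vf]=\E[f\,\mathsf DV]$ by Gaussian integration by parts.

Suppose that each $VZ_{ij}$, $i\ne j$, is a polynomial multiple of $Z_{ij}-t$. Then $\E[f(A)\mathsf DV]=0$ for every $f$. To see this, write $f$ as a multilinear polynomial and replace each $A_{ij}$ by $\Phi((Z_{ij}-t)/h)$. The derivative along $V$ is dominated by a fixed polynomial and tends to zero almost surely as $h\to0$. The Cauchy--Schwarz inequality now gives
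\begin{equation}\label{eq:vantrees}
\mmse\ge(\E\,VZ_{12})^2\big/\E(\mathsf DV)^2.
\end{equation}

If $t=0$, take $V_1=Z_{12}w_1$ and $V_i=0$ for $i\ge2$. Then $\E VZ_{12}=1$ and $\mathsf DV=Z_{12}(|w_1|^2-d-1)$, so $\mmse\gtrsim1/d$.

For general $t$, let $v=\Lambda^2w_1$ and $V_i^0=ty_1-\ip v{w_i}w_i$. Direct differentiation gives
\[
V^0Z_{ij}=-\ip v{w_i+w_j}(Z_{ij}-t).
\]
Take $V=(Z_{12}-t)V^0$, and write $\tau_p=\sum_s\lambda_s^p$. Since $\tau_3^2\le\tau_4$,
\[
-\E VZ_{12}=1+2\tau_4+t^2-2t\tau_3\ge1.
\]
Moreover, $\mathsf DV=(Z_{12}-t)\mathsf DV^0-V^0Z_{12}$, where
\[
\mathsf DV^0=t(w_1^\top\Lambda w_1-\tau_1)-r_1^2(|w_1|^2-d-2)+\sum_{i\ge2}\big[tZ_{1i}-\ip v{w_i}(|w_i|^2-d-1)\big].
\]
Given $w_1$, the summands are independent and centered. All these variables are Gaussian polynomials of bounded degree, so (F2) gives $\E(\mathsf DV)^2\lesssim d+n(1+d\tau_4)$. For $d\le n$ this is $O(nd/\deff)$, and~\eqref{eq:vantrees} finishes the proof.
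\end{proof}

\section{Technical lemmas}\label{sec:lemmas}

\subsection{Standard inequalities}\label{sec:facts}

\begin{enumerate}
\item[(F1)] The singular values of an $m\times k$ standard Gaussian matrix are within $\sqrt k+x$ of $\sqrt m$, except with probability $2e^{-x^2/2}$. If $W$ is $m\times d$ standard Gaussian, then $\opnorm{W\Lambda}\le\lambda_1(\sqrt m+x)+1$, except with probability $e^{-x^2/2}$. Both follow from Gaussian comparison and concentration~\cite[Chapter~7]{Ver18}.

\item[(F2)] For a standard Gaussian vector $w$, the Hanson--Wright inequality states that
\[
\Pp\{|w^\top Qw-\tr Q|>x\}\le2\exp\big(-c\min\{x^2/\fnorm Q^2,\ x/\opnorm Q\}\big)
\]
\cite[Theorem~6.2.1]{Ver18}. For a Hilbert-valued Gaussian polynomial of bounded degree, the $L^q$ norm is at most $C_q$ times the $L^2$ norm~\cite[Chapter~5]{Jan97}.

\item[(F3)] Let $\xi_i$ be i.i.d.\ random vectors, let $\epsilon_i$ be independent random signs, and let $q\ge1$. Symmetrization and contraction~\cite[Lemma~6.3 and Theorem~4.12]{LT91} give
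\[
\Big\|\sup_{|v|\le1}\big|\avg_i|\ip v{\xi_i}|-\E|\ip v{\xi_1}|\big|\Big\|_{L^q}\le4\,\big\||\avg_i\epsilon_i\xi_i|\big\|_{L^q}.
\]

\item[(F4)] If $H\succeq0$, then $\opnorm{K\circ H}\le\opnorm K\max_jH_{jj}$ (Schur; see~\cite[Section~5.5]{HJ91}).

\item[(F5)] For $H,K\succeq0$, we have $\fnorm{H^{1/2}-K^{1/2}}^2\le\norm{H-K}_*$~\cite{PS70}. For matrices $X,X'$ of equal size,
\[
\min_O\fnorm{X-X'O}\le\fnorm{(XX^\top)^{1/2}-(X'X'^\top)^{1/2}}\le\sqrt2\,\fnorm{X-X'},
\]
where $O$ is orthogonal. The second inequality is from~\cite{AY81}. The first holds because the squared minimum equals $\fnorm X^2+\fnorm{X'}^2-2\norm{(XX^\top)^{1/2}(X'X'^\top)^{1/2}}_*$. In particular, adding zero columns does not change the minimum.

\item[(F6)] For $N$ i.i.d.\ points and a class of sets of VC dimension $O(k)$, all counts are within $C\sqrt{kN}$ of their means, except with probability $e^{-2k}$. This follows from~\cite[Theorem~8.3.23]{Ver18} and the bounded differences inequality. It applies to intersections of three half-spaces in $\R^k$.

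\item[(F7)] Let $H_p$ be the orthonormal Hermite polynomials. For unit vectors $u,u'$, we have $\E_wH_p(\ip uw)H_q(\ip{u'}w)=\ind\{p=q\}\ip{u^{\otimes p}}{u'^{\otimes p}}$. The Hermite coefficients of $\ind\{\cdot\ge s\}$ are $\beta_0(s)=\bar\Phi(s)$ and $\beta_p(s)=\varphi(s)H_{p-1}(s)/\sqrt p$, and the derivative of $\beta_p$ is $-\varphi H_p$. On bounded intervals, $|H_p|\lesssim(p+1)^{-1/4}$~\cite[Section~8.22]{Sze75}. Hence, for $p\ge1$ and bounded $s,\tilde s$,
\[
\beta_p(s)^2\lesssim p^{-3/2},\qquad
(\beta_p(s)-\beta_p(\tilde s))^2\lesssim p^{-3/2}\min\{1,p(s-\tilde s)^2\}.
\]
\end{enumerate}

\begin{lemma}\label{lem:scalar}
Let $(\zeta,\rho)$ be centered and jointly Gaussian, with $\Var\zeta\in[1/4,4]$ and $\Var\rho=s^2$. For $x\ge0$, let $\mathcal E=\{|\zeta-t|\le|\rho|+x\}$. Then $\Pp(\mathcal E)\lesssim s+x$ and $\E[|\zeta-t|\ind_{\mathcal E}]\lesssim(s+x)^2$.
\end{lemma}

\begin{proof}
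We may assume that $s\le1/4$. Write $\rho=a\zeta+\rho^\perp$, where $\rho^\perp$ is independent of $\zeta$ and $|a|\le2s$. On $\mathcal E$ we have $|\zeta-t|\le2(|at|+|\rho^\perp|+x)$. Condition on $\rho^\perp$, and use that $\zeta$ has a bounded density.
\end{proof}

\subsection{Gaussian blocks}

For the rest of the paper, we work in the regime~\eqref{eq:regime} with the notation of Section~\ref{sec:contraction}. In both classes, $\rst\ge C_0\log(1/\eps)$ eventually, and so $\lambda_1=o(1)$.

Split $y_j$ into its odd and even coordinates $y_j^{\mathrm o}$ and $y_j^{\mathrm e}$. Their expected squared lengths differ by at most $\lambda_1^2$. Call $j$ \emph{good} if both squared lengths lie in $[0.4,0.6]$, and \emph{bad} otherwise. If $C_0$ is large, (F2) gives, for $j\ne l$,
\begin{equation}\label{eq:bad}
\Pp\{j\text{ is bad}\}+\Pp\{|\ip{y_j^{\mathrm o}}{y_l^{\mathrm o}}|>0.2\}+\Pp\{|\ip{y_j^{\mathrm e}}{y_l^{\mathrm e}}|>0.2\}\le\eps^{100}.
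\end{equation}
Let $G_J$ consist of the rows of $G$ indexed by $J$, and put $\xi_j=g_jy_j^\top-\E[g_jy_j^\top\mid\Lambda]$. The subtracted matrix has Frobenius norm at most one.

\begin{lemma}\label{lem:typical}
Except with probability $O(\eps^{10})$, the following hold simultaneously for all sets $J$, matrices $Q$, integers $a\ge0$ and Hilbert-valued families $v$.
\begin{enumerate}
\item[(a)] We have $\opnorm{S_\ell^2-I}+\opnorm{S_{\ell-1}^2-I}+\norm{P\one}\lesssim\sqrt\eps$ and $\norm{Y_{>k}}\le2\eps$. Also $\opnorm Y=o(\sqrt m)$, $\norm{r-\one}=o(1)$ and $\norm{(1+r)\ind_{\mathrm{bad}}}\le\eps^{10}$.
\item[(b)] We have $\opnorm{G_J}^2\lesssim k+\sqrt{m|J|}$. Hence $\br v_G^2\lesssim(\eps+\sqrt{|J|/m})\norm v^2$ if $v$ is supported on $J$.
\item[(c)] We have $\sum_{j\text{ good}}\ip Q{\xi_j}^2\le o(m)\fnorm Q^2$. Hence $\br{(y_j\otimes v_j)}_G\le o(1)\norm v+|\bar v|$ if $v$ is supported on good indices.
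\item[(d)] We have $\br{(u_j^{\otimes a}\otimes v_j)}_G^2\lesssim(e^{-ca}+\eps)\norm v^2$ if $v$ is supported on good indices.
\end{enumerate}
\end{lemma}

\begin{proof}
Condition on $\Lambda$. We use throughout that tensoring a linear map with an identity does not change its norm, so it suffices to treat scalar families $v$.

(a) These bounds follow from (F1), (F2),~\eqref{eq:bad} and Markov's inequality. For $\norm{r-\one}$, note that $\avg_j(r_j^2-1)^2$ has mean $2/\deff=o(1)$ and fluctuations of $L^q$ norm $O_q(m^{-1/2})$.

(b) Use (F1) and a union bound, with $\log\binom ms\le s\log(em/s)\le2\sqrt{ms}$.

(c) Let $x\in\R^m$ be supported on good indices, with $|x|\le1$. For $L>0$, split $x=x^\flat+x^\sharp$, where $x^\flat$ keeps the entries of size at most $L/\sqrt m$. Then $x^\sharp$ has at most $m/L^2$ nonzero entries, and (b) gives
\[
m^{-1/2}\Big|\sum_jx_j^\sharp\xi_j\Big|\lesssim(\eps+1/L)^{1/2}+1/L.
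\]
For the other part,
\[
m^{-1/2}\Big|\sum_jx_j^\flat\xi_j\Big|\le L\sup_{\fnorm Q\le1}\avg_j|\ip Q{\xi_j}|.
\]
We have $\E\ip Q{\xi_j}^2\le2\lambda_1^2\fnorm Q^2$ and $\E|\xi_j|^2\le3k$. By (F2) and (F3) with $q=40$, the supremum is at most $2\lambda_1+\eps^{1/4}$, except with probability $O(\eps^{10})$. Letting $L\to\infty$ slowly shows that the map $x\mapsto\sum_jx_j\xi_j$ has norm $o(\sqrt m)$. This gives both assertions.

(d) Let $R$ be the Gram matrix of the $u_j$. We must show that $GG^\top\circ R^{\circ a}$, restricted to good indices, has norm $O(m(e^{-ca}+\eps))$. Write $GG^\top=K^{\mathrm o}+K^{\mathrm e}$, according to the odd and even columns of $G$. We treat $K^{\mathrm o}$; the argument for $K^{\mathrm e}$ is the same.

Let $N$ be the Gram matrix of the unit vectors $y_j^{\mathrm e}/|y_j^{\mathrm e}|$. It is independent of $K^{\mathrm o}$. By~\eqref{eq:bad} and Markov's inequality, we may assume that at most $\eps^{50}m^2$ off-diagonal entries of $N$ exceed $1/2$ in absolute value. The off-diagonal part $N_b$ of $N^{\circ b}$ then satisfies $\fnorm{N_b}\le m\mu_b$, where $\mu_b=2^{-b}+\eps^{25}$.

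Split a unit vector $x$ as in (c). By (b) and (F4), the quadratic form of $K^{\mathrm o}\circ N^{\circ b}$ at $x^\sharp$ is $O(k+m/L)$. At $x^\flat$, the diagonal contributes at most $\max_j|g_j|^2\lesssim k$, by (b) and $k\ge\sqrt m$. The off-diagonal part contributes at most the maximum of $s^\top(K^{\mathrm o}\circ N_b)\tilde s$ over $s,\tilde s\in\{\pm L/\sqrt m\}^m$. Given $N$, each of these $4^m$ variables is a centered Gaussian quadratic form. Its matrix has operator norm at most $L^2\mu_b$ and Frobenius norm at most $\sqrt kL^2\mu_b$. By (F2), the maximum is $O(mL^2\mu_b)$, except with probability $e^{-m}$. Taking $L=\mu_b^{-1/3}$, and using that $K^{\mathrm o}\circ N^{\circ b}\succeq0$, we obtain
\begin{equation}\label{eq:mask}
\opnorm{K^{\mathrm o}\circ N^{\circ b}}\lesssim m(\eps+2^{-b/3}).
\end{equation}
A union bound gives this for all $b\le C\log(1/\eps)$, and (F4) extends it to larger $b$.

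Finally, write $R=R^{\mathrm e}+R^{\mathrm o}$, and expand $R^{\circ a}$ by the binomial formula. Put $b=\lfloor a/6\rfloor$. The terms with at least $b$ factors $R^{\mathrm e}$ sum to $N^{\circ b}\circ H_1$, where $H_1\succeq0$ has diagonal entries at most one. The remaining terms sum to a matrix $H_2\succeq0$. For good $j$ we have $R^{\mathrm e}_{jj}\ge1/3$, so $(H_2)_{jj}\le\Pp\{\mathrm{Bin}(a,1/3)<a/6\}\le e^{-ca}$. Now apply (F4),~\eqref{eq:mask} and $\opnorm{K^{\mathrm o}}\lesssim m$.
\end{proof}

\subsection{Points near a hyperplane}

\begin{lemma}\label{lem:margin}
Let $(g_j,\zeta_j)$, $j\le m$, be i.i.d.\ centered Gaussian pairs with $g_j\sim N(0,I_k)$ and $\Var\zeta_j\in[1/4,4]$. Put $\cM(J)=m^{-1}\sum_{j\in J}|\zeta_j-t|$. Except with probability $Ce^{-k}$, every set $J$ satisfies
\[
|J|+\opnorm{G_J}^2\lesssim m\big(\eps+\sqrt{\cM(J)}\big).
\]
\end{lemma}

\begin{proof}
Rank the numbers $b_j=|\zeta_j-t|$ in increasing order. For small $c$, the number of $j$ with $b_j\le ci/m$ is binomial with mean at most $i/10$. It is less than $i$ for all $i\ge k$, except with probability $\sum_{i\ge k}(e/10)^i\lesssim e^{-k}$. The rank of $b_j$ is then at most $k+Cmb_j$. If $\varrho$ is the sum of the ranks in $J$, then $|J|^2/2\le\varrho\le k|J|+Cm^2\cM(J)$. Hence
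\[
|J|\lesssim\sqrt\varrho\lesssim k+m\sqrt{\cM(J)}.
\]

Write $g_j=\zeta_ja+g_j^\perp$, where $|a|\le2$ and $g_j^\perp$ is independent of $\zeta_j$, with covariance at most $I$. Condition on $(\zeta_j)$. The number of sets with rank sum $\varrho$ is at most the number of partitions of $\varrho$, which is at most $e^{3\sqrt\varrho}$~\cite[Theorem~14.5]{Apo76}. By (F1) and a union bound, $\opnorm{G_J^\perp}^2\lesssim k+\sqrt\varrho$ for all $J$, except with probability $Ce^{-k}$. This proves the lemma for sets on which $b_j\le1$, because then $\sum_{j\in J}\zeta_j^2\lesssim|J|$.

A set on which $b_j>1$ has $|J|\le m\cM(J)$. For such sets, use the bound in Lemma~\ref{lem:typical}(b), whose proof gives failure probability $Ce^{-k}$. Every set is a union of one set of each kind.
\end{proof}

\begin{lemma}\label{lem:invert}
Fix $\theta_0\in\R^k$ with $|\theta_0|\in[1/2,2]$, and let $G$ be an $m\times k$ standard Gaussian matrix. Except with probability $Ce^{-k}$, the following holds for all $\theta,\theta''$ with norms in $[1/2,2]$. Put $D=|\theta-\theta''|$, $\eta=|\theta-\theta_0|+D+\eps$ and $\chi=\ind\{G\theta''\ge t\}-\ind\{G\theta\ge t\}$. Then
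\[
D\lesssim\big||\theta|^2-|\theta''|^2\big|+\br\chi_G+\sqrt{\eps\eta},\qquad
\avg_j|\chi_j|\lesssim D+\eps^{1/3}\eta^{2/3}.
\]
\end{lemma}

\begin{proof}
Let $\gamma$ be the standard Gaussian measure, and let $\gamma_m$ be the empirical measure of the rows of $G$. The band $\mathcal S_h=\{g:|\ip g{\theta_0}-t|\le h\}$ has $\gamma(\mathcal S_h)\lesssim h$. Apply Bernstein's inequality to the number of rows in the band, and then apply (F6) to those rows. After a union bound,
\begin{equation}\label{eq:vc}
|\gamma_m(\mathcal C\cap\mathcal S_h)-\gamma(\mathcal C\cap\mathcal S_h)|\lesssim\sqrt{\eps h}
\end{equation}
for all dyadic $h\in[\eps,1/\eps]$ and all intersections $\mathcal C$ of at most three half-spaces. We also assume the conclusion of Lemma~\ref{lem:margin} with $\zeta_j=\ip{g_j}{\theta_0}$.

\emph{The first bound.}
We may assume that $D>0$ and $||\theta|^2-|\theta''|^2|\le D/10$. Put $e=(\theta''-\theta)/D$, and write $\theta=ae+\theta^\perp$ with $\theta^\perp\perp e$. Then $|2a+D|\le1/10$. Let
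\[
\mathcal C=\{g:\ \ip g\theta<t\le\ip g{\theta''},\ \ip ge\ge1\}.
\]
If $|\theta^\perp|\ge1/4$, then $\mathcal C$ contains $\{1\le\ip ge\le2,\ t-D\le\ip g\theta<t\}$, which has measure at least $cD$. Otherwise $a\le-0.4$ and $a+D\ge0.3$. In that case $\mathcal C$ contains $\{4T+4\le\ip ge\le4T+5,\ |\ip g{\theta^\perp}|\le|\theta^\perp|\}$, which has measure at least $c$.

In both cases, at the cost of a constant factor in measure, we may also require that the projection of $g$ onto $\operatorname{span}\{\theta,\theta'',\theta_0\}$ be bounded. Then $|\ip g{\theta_0}-t|\lesssim\eta$. So $\gamma(\mathcal C\cap\mathcal S_h)\ge cD$ for some dyadic $h\asymp\eta$. By~\eqref{eq:vc},
\[
\br\chi_G\ge\avg_j\chi_j\ip{g_j}e=\avg_j|\chi_j\ip{g_j}e|\ge\gamma_m(\mathcal C)\ge cD-C\sqrt{\eps\eta}.
\]

\emph{The second bound.}
Let $J$ be the support of $\chi$. For $j\in J$, we have $|\zeta_j-t|\le|\ip{g_j}{\theta-\theta_0}|+|\ip{g_j}{\theta''-\theta_0}|$. Hence
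\[
\cM(J)\lesssim\eta\sqrt{|J|}\,\opnorm{G_J}/m\lesssim\eta\big(\eps+\sqrt{\cM(J)}\big),
\]
which gives $\cM(J)\lesssim\eta^2$. So at most $Cm\eta^2/h$ indices of $J$ have rows outside $\mathcal S_h$. Inside the band, use~\eqref{eq:vc} and Lemma~\ref{lem:scalar}. We obtain $|J|/m\lesssim D+\sqrt{\eps h}+\eta^2/h$. Take $h\asymp\eps^{-1/3}\eta^{4/3}$.
\end{proof}

\subsection{Agreement of lengths}

\begin{lemma}\label{lem:radial}
Let a replica be drawn given a graph on at least $m$ vertices. Then $\E(t-t')^2+\E(r_j-r_j')^2\lesssim\eps^2$ for each of its vertices $j$.
\end{lemma}

\begin{proof}
If a quantity can be estimated from the graph with $L^2$ error $O(\eps)$, then it differs from its replica by $O(\eps)$ in $L^2$. The degree of $j$ estimates $\bar\Phi(t/r_j)$ with error $O(m^{-1/2})=O(\eps)$. By~\eqref{eq:bad}, bad vertices contribute $O(\eps)$ to the error of any bounded estimator below.

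In $\Theta_2$, we have $\E(r_j-1)^2\le2/\deff\le2\eps^2$. So $1$ estimates $r_j$, and $\bar\Phi^{-1}(\hat p_j)$ clipped to $[-2T,2T]$ estimates $t$, both with error $O(\eps)$.

In $\Theta_1$, the quantity $1/\bar\Phi^{-1}(\hat p_j)$ clipped to $[-2T,2T]$ estimates $q_j=r_j/t$ with error $O(\eps)$. Hence $X=\norm{q-q'}+|\norm r-1|+|\norm{r'}-1|$ has $L^2$ norm $O(\eps)$. If $X$ is below a small constant, then $t$ and $t'$ have the same sign, and $|t|=\norm r/\norm q$ gives $|t-t'|\lesssim X$. This last inequality is trivial otherwise. Finally, $r_j-r_j'=t(q_j-q_j')+(t-t')q_j'$.
\end{proof}

The next lemma says that projecting onto the replica's span almost preserves the length of each row. We write $f_j$, $\tilde y_j$ and $y_j^\circ$ for the rows of $F$, $\tilde Y$ and $Y^\circ$, and we put $\tilde r_j=|\tilde y_j|$.

\begin{lemma}\label{lem:length}
Put $h_j=|y_j-y_j^\circ|+|\tilde y_j-y_j^\circ|$. There are numbers $\nu_j\ge0$, with $\norm\nu$ negligible, such that $|\tilde r_j-r_j|\le Ch_j^2+\nu_j$ whenever $j$ is good for both the truth and the first replica. Moreover, $|\bar f|$ is negligible.
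\end{lemma}

\begin{proof}
By~\eqref{eq:align} and~\eqref{eq:warm}, $\norm h$ is moderate and $\norm h^2$ is negligible. We have $\tilde y_j=y_j^\circ+E^\top g_j'$, $y_j^\circ=B^\top y'_{j,\le k}$ and $|Sy_j^\circ|=|S'y'_{j,\le k}|$. Also $|y_{j,>k}|\le h_j$ and $\opnorm{S^2-I}\lesssim\sqrt\eps$. For $j$ as in the statement, it follows that
\[
\tilde r_j^2-r_j^2=2g_j'^\top Ey_j^\circ+\big(|S'y'_{j,\le k}|^2-|Sy_{j,\le k}|^2\big)+O(h_j^2+\sqrt\eps\,h_j).
\]
Given $y_j$, the number $|Sy_{j,\le k}|^2$ is an average of $m/2$ squares of independent $N(0,|y_{j,\le k}|^2)$ variables. So it differs from $r_j^2$ by $O(\eps)$ in $L^2$. By Lemma~\ref{lem:radial}, the terms in parentheses form a family of negligible norm.

Next, $g_j'^\top Ey_j^\circ=\ip Q{g_j'y_j'^\top}$ for a matrix $Q$ with $\fnorm Q\lesssim\Delta+\eps$. This equals $\ip Q{\xi_j'}+c_0$, where $c_0$ does not depend on $j$. By Lemma~\ref{lem:typical}(c), the terms $\ip Q{\xi_j'}$ also form a family of negligible norm. So on these indices, $\tilde r_j^2-r_j^2=2c_0+O(h_j^2)$ up to such a family.

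To bound $c_0$, average over $j$. By orthogonality, $\avg_j(\tilde r_j^2-r_j^2)=-\norm F^2$. The indices that are bad for either copy contribute $O(\eps^{20}+\norm h^2)$ to this average. Hence $c_0$ is negligible, which proves the first assertion.

Finally, $F=(I-P')(Y-Y^\circ)$ gives $|\bar f|\le|\bar y|+2|\bar y'|+\norm{P'\one}\norm{Y-Y^\circ}$. This is negligible because $\E|\bar y|^2=1/m$ and $\norm{P'\one}\lesssim\sqrt\eps$.
\end{proof}

\subsection{Linearization of the threshold}

\begin{lemma}\label{lem:linear}
For each $G^*\in\{G,G',G''\}$, the variable $(\E_w\br{\psi(w)}_{G^*}^2)^{1/2}$ is negligible.
\end{lemma}

\begin{proof}
A star marks the copy to which $G^*$ belongs, and we write $\br\cdot=\br\cdot_{G^*}$. By the triangle inequality, $\min_O\norm{M_\ell-M_\ell^*O}\le\Delta+\Delta''$. Construct a matrix from the minimizer as we constructed $B$, and extend it by the identity to a $d\times d$ matrix $B_*$. As in~\eqref{eq:align},
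\[
\opnorm{B_*^\top B_*-I}\lesssim\sqrt\eps,\qquad\norm{Y-Y^*B_*}\lesssim\Delta+\Delta''+\eps.
\]
Enlarge the numbers $h_j$ of Lemma~\ref{lem:length} by adding $|y_j-B_*^\top y_j^*|+|t-t'|$. Then $|f_j|\le h_j$, and $\norm h$ is moderate. By~\eqref{eq:warm} and Lemmas~\ref{lem:typical} and~\ref{lem:radial}, there is a deterministic $\omega\to0$ with $\norm h+\norm{r-\one}+\eps\le\omega^4$ outside a rare event.

\paragraph{Irregular indices.}
Call $j$ \emph{regular} if it is good for all three copies and $h_j\le\omega$. The set $J$ of the other indices has $|J|/m\le\norm h^2/\omega^2+3\eps^{20}\lesssim\omega^6$. Since $\E_w\psi_j(w)^2\lesssim1+h_j^2$, Lemma~\ref{lem:typical}(b) gives
\[
\E_w\br{\psi(w)\ind_J}^2\lesssim\omega^3\big(\norm h^2/\omega^2+\eps^{20}\big),
\]
whose square root is negligible. From now on, all families are set to zero on $J$.

For regular $j$, put $\tilde u_j=\tilde y_j/\tilde r_j$, $s_j=t/r_j$ and $\tilde s_j=t'/\tilde r_j$. The numbers $s_j$ and $\tilde s_j$ are bounded, and $|s_j-\tilde s_j|\lesssim h_j$. By (F7), it remains to bound $\sum_{p\ge0}\br{\psi^{(p)}}^2$, where
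\[
\psi_j^{(p)}=\beta_p(s_j)u_j^{\otimes p}-\beta_p(\tilde s_j)\tilde u_j^{\otimes p}-\ind\{p=1\}\varphi(t')f_j.
\]

\paragraph{A fixed degree.}
We show that $\br{\psi^{(p)}}$ is negligible for each fixed $p$. Call a family $v$ an \emph{error} if
\[
|v_j|\lesssim_p(\omega+|r_j-1|)h_j+\nu_j+|t-t'|.
\]
For such a family, $\br v$ is negligible by Lemma~\ref{lem:typical}(b). Here the indices with $|r_j-1|>\omega$ are treated separately; they form a fraction at most $\omega^6$.

By Lemma~\ref{lem:length}, the families $\tilde r_j-r_j$, $\tilde s_j-s_j$ and $u_j-\tilde u_j-f_j$ are errors. Both $u_j$ and $\tilde u_j$ are within $O(\omega+|r_j-1|)$ of $B_*^\top y_j^*$, and $s_j$ is within the same distance of $t'$. Telescoping $u_j^{\otimes p}-\tilde u_j^{\otimes p}$ shows that, up to an error, $\psi_j^{(p)}$ equals
\[
\beta_p(t')\sum_{a=0}^{p-1}(B_*^\top y_j^*)^{\otimes a}\otimes f_j\otimes(B_*^\top y_j^*)^{\otimes(p-1-a)}-\ind\{p=1\}\varphi(t')f_j.
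\]
This vanishes for $p=0$. It also vanishes for $p=1$, since $\beta_1=\varphi$.

For $p\ge2$, permute the tensor factors and remove the bounded maps $B_*^\top$. We are left with the family $(y_j^*\otimes v_j)$, where $v_j=(y_j^*)^{\otimes(p-2)}\otimes f_j$. By Lemma~\ref{lem:typical}(c), it suffices to show that $|\bar v|$ is negligible. For $p=2$, this follows from Lemma~\ref{lem:length}, because deleting $J$ changes $\bar f$ by $O(\omega^3\norm h)$. For $p\ge3$, separating one factor $y_j^*$ gives $|\bar v|\lesssim_p m^{-1/2}\opnorm{Y^*}\norm h=o(1)\norm h$.

\paragraph{High degrees.}
Let $\check u_j=B_*^\top u_j^*/|B_*^\top u_j^*|$. Both $u_j$ and $\tilde u_j$ are within $O(h_j)$ of $\check u_j$. Lemma~\ref{lem:typical}(d) for $G^*$ remains true with $\check u_j$ in place of $u_j^*$. Indeed, for $a\le C\log(1/\eps)$ the change costs a factor $(1+C\sqrt\eps)^a\le2$, and any further tensor factors can be included in $v_j$.

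Let $p\ge2$ and $a=\lceil p^{1/4}\rceil$. Unit vectors satisfy $|u^{\otimes q}-\tilde u^{\otimes q}|^2\le\min\{4,q|u-\tilde u|^2\}$. Replacing the first $a$ factors of $u_j^{\otimes p}$ and $\tilde u_j^{\otimes p}$ by $\check u_j$, we obtain
\[
\psi_j^{(p)}=\check u_j^{\otimes a}\otimes v_j+e_j,\qquad
v_j=\beta_p(s_j)u_j^{\otimes(p-a)}-\beta_p(\tilde s_j)\tilde u_j^{\otimes(p-a)}.
\]
By (F7), $|v_j|^2\lesssim p^{-3/2}\min\{1,ph_j^2\}$ and $|e_j|^2\lesssim p^{-5/4}h_j^2$. Parts (b) and (d) of Lemma~\ref{lem:typical} give
\[
\br{\psi^{(p)}}^2\lesssim p^{-5/4}\norm h^2+\eps\,p^{-3/2}\avg_j\min\{1,ph_j^2\}.
\]
Since $\sum_{p\ge1}p^{-3/2}\min\{1,px^2\}\lesssim x$ for $x\ge0$, we have, for every $p_0\ge2$,
\[
\sum_{p\ge p_0}\br{\psi^{(p)}}^2\lesssim p_0^{-1/4}\norm h^2+\eps\norm h.
\]

Combining the three parts, and using $\eps=o(\delta)$, gives
\[
\limsup\ \delta^{-2}\,\E\min\{\E_w\br{\psi(w)}^2,1\}\lesssim p_0^{-1/4}.
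\]
As $p_0$ is arbitrary, the lemma follows.
\end{proof}

\begin{thebibliography}{DMSWX26}
\small

\bibitem[Apo76]{Apo76} T.~M. Apostol. \emph{Introduction to Analytic Number Theory}. Springer, 1976.

\bibitem[AY81]{AY81} H.~Araki and S.~Yamagami. An inequality for Hilbert--Schmidt norm. \emph{Comm. Math. Phys.} 81, 1981.

\bibitem[ABL17]{ABL17} P.~Awasthi, M.-F. Balcan, and P.~M. Long. The power of localization for efficiently learning linear separators with noise. \emph{J. ACM} 63, 2017.

\bibitem[BBH24]{BBH24} M.~Brennan, G.~Bresler, and B.~Huang. Threshold for detecting high dimensional geometry in anisotropic random geometric graphs. \emph{Random Structures Algorithms} 64, 2024.

\bibitem[BDER16]{BDER16} S.~Bubeck, J.~Ding, R.~Eldan, and M.~Z. R\'acz. Testing for high-dimensional geometry in random graphs. \emph{Random Structures Algorithms} 49, 2016.

\bibitem[DDHM21]{DDHM21} V.~Dani, J.~D\'iaz, T.~P. Hayes, and C.~Moore. Reconstruction of random geometric graphs: breaking the $\Omega(r)$ distortion barrier. arXiv:2107.14323.

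\bibitem[DMR22]{DMR22} S.~Dirksen, J.~Maly, and H.~Rauhut. Covariance estimation under one-bit quantization. \emph{Ann. Statist.} 50, 2022.

\bibitem[DMSWX26]{DMSWX26} H.~Du, C.~Mao, N.~Sun, Y.~Wu, and J.~Xu. Resolution of the detection threshold conjecture for random geometric graphs in the $d>n$ regime. arXiv:2607.02013.

\bibitem[EM20]{EM20} R.~Eldan and D.~Mikulincer. Information and dimensionality of anisotropic random geometric graphs. In \emph{Geometric Aspects of Functional Analysis}. Springer, 2020.

\bibitem[Fan53]{Fan53} K.~Fan. Minimax theorems. \emph{Proc. Natl. Acad. Sci. USA} 39, 1953.

\bibitem[FZ26]{FZ26} M.~Fernandez~V and Y.~Zhu. Spectral concentration and recovery in sparse high-dimensional random geometric graphs. arXiv:2607.14304.

\bibitem[FJPY20]{FJPY20} M.~P. Friedlander, H.~Jeong, Y.~Plan, and \"O.~Y{\i}lmaz. NBIHT: an efficient algorithm for 1-bit compressed sensing with optimal error decay rate. arXiv:2012.12886.

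\bibitem[GL95]{GL95} R.~D. Gill and B.~Y. Levit. Applications of the van Trees inequality: a Bayesian Cram\'er--Rao bound. \emph{Bernoulli} 1, 1995.

\bibitem[HJ91]{HJ91} R.~A. Horn and C.~R. Johnson. \emph{Topics in Matrix Analysis}. Cambridge University Press, 1991.

\bibitem[HJM24]{HJM24} H.~Huang, P.~Jiradilok, and E.~Mossel. Reconstructing the geometry of random geometric graphs. arXiv:2402.09591.

\bibitem[JLBB13]{JLBB13} L.~Jacques, J.~N. Laska, P.~T. Boufounos, and R.~G. Baraniuk. Robust 1-bit compressive sensing via binary stable embeddings of sparse vectors. \emph{IEEE Trans. Inform. Theory} 59, 2013.

\bibitem[JNS13]{JNS13} P.~Jain, P.~Netrapalli, and S.~Sanghavi. Low-rank matrix completion using alternating minimization. In \emph{STOC}, 2013.

\bibitem[Jan97]{Jan97} S.~Janson. \emph{Gaussian Hilbert Spaces}. Cambridge University Press, 1997.

\bibitem[LT91]{LT91} M.~Ledoux and M.~Talagrand. \emph{Probability in Banach Spaces}. Springer, 1991.

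\bibitem[LS23]{LS23} S.~Li and T.~Schramm. Spectral clustering in the Gaussian mixture block model. arXiv:2305.00979.

\bibitem[LV07]{LV07} L.~Lov\'asz and S.~Vempala. The geometry of logconcave functions and sampling algorithms. \emph{Random Structures Algorithms} 30, 2007.

\bibitem[MM26]{MM26} C.~Mao and V.~Muthukumar. Recovery of latent inner products from an anisotropic Gaussian random geometric graph. arXiv:2607.23723.

\bibitem[MWX26]{MWX26} C.~Mao, Y.~Wu, and J.~Xu. Random geometric graphs with smooth kernels: sharp detection threshold and a spectral conjecture. arXiv:2602.14998.

\bibitem[MZ24]{MZ24} C.~Mao and S.~Zhang. Impossibility of latent inner product recovery via rate distortion. arXiv:2407.11932.

\bibitem[MaMa22]{MaMa22} N.~Matsumoto and A.~Mazumdar. Binary iterative hard thresholding converges with optimal number of measurements for 1-bit compressed sensing. arXiv:2207.03427.

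\bibitem[Pea00]{Pea00} K.~Pearson. On the correlation of characters not quantitatively measurable. \emph{Philos. Trans. Roy. Soc. A} 195, 1900.

\bibitem[PS70]{PS70} R.~T. Powers and E.~St{\o}rmer. Free states of the canonical anticommutation relations. \emph{Comm. Math. Phys.} 16, 1970.

\bibitem[Sze75]{Sze75} G.~Szeg\H{o}. \emph{Orthogonal Polynomials}, 4th edition. American Mathematical Society, 1975.

\bibitem[Ver18]{Ver18} R.~Vershynin. \emph{High-Dimensional Probability}. Cambridge University Press, 2018.

\end{thebibliography}

\end{document}
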